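# Proof of Spontaneous Stratification and Segregation for Thick Granular Flows in Two-Dimensional Silos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cizeau, Makse and Stanley found numerically that a poured mixture stratifies when the large grains have the larger angle of repose, and segregates in the opposite case. Their formula for the wavelength contains an undetermined constant. We treat their thick flow regime exactly, by two approaches. First, we prove both halves of the criterion for the cellular automaton in a large silo, starting from any pile at rest. (1) If the large grains are rougher, kinks cross the silo forever, and we obtain the thickness of the layers. This half assumes that large grains make up at least half of a sufficiently thick flow. It also assumes, as the continuum percolation equations do, that small grains have a single repose slope. (2) If the small grains are rougher, the species separate, and the width of the mixed zone is bounded independently of the silo length $L$. Second, we solve the linear stability problem of the continuum equations with sharp percolation. The instability sets in once the repose angles differ by an explicit amount of order $1/L$. We also show that these equations select a unique kink speed, which fixes the missing constant.

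## I. INTRODUCTION

Small rounded grains and large rough grains, poured together between two vertical plates, settle in alternating layers [1]. Each pair of layers is laid down by a kink that travels from the foot of the pile to the top. When the small grains are the rougher ones, the species separate instead.

Makse, Cizeau and Stanley [2] and Cizeau, Makse and Stanley (CMS) [3] reproduced both outcomes. They used a cellular automaton and surface flow equations of the type introduced in [4,5]. Their simulations identify the difference $\delta$ between the repose angles of the pure species as the control parameter.

Analytical support for this criterion has been partial. Makse [6] followed one perturbation of the segregated state for a short time, with the slope held fixed. The two ends of the kink were solved in [2,7], but its speed was fixed only up to a constant. Head and Rodgers [8] classified the patterns of a slowly driven automaton by simulation and by a continuum approximation. They saw that its interface can stop in the middle of the pile, so the survival of a kink cannot be taken for granted. Later work describes deposition at avalanche fronts [9], stratification of spheres at low feed rates [10], and layers imposed by a modulated feed [11]. To our knowledge, none of these models has been proved to produce layers indefinitely under a steady feed.

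Here we give such a proof, together with the complementary proof of segregation (Sec. II). We then take the continuum model with percolation (Sec. III) and derive its dispersion relation and kink speed (Sec. IV). Section V states what remains open.

## II. CELLULAR AUTOMATON MODEL

### A. Definitions and results

The silo has columns $i=1,\dots,L$ with integer heights $h_i$. Grains enter at the left, at $i=1$. Species 1 is small and species 2 is large. A column $i<L$ with top grain $\beta$ accepts a grain $\alpha$ if
$$h_i-h_{i+1}\le s_{\alpha\beta}.$$
The thresholds are integers, with $s_{21}<\min(s_{11},s_{22})$ and $s_{12}\ge s_{11}$.

In each *step*, a packet of $N_1\ge1$ small and $N_2\ge1$ large grains runs down the pile and offers one grain to each column. It offers a small grain as long as it has any, and a large grain afterwards. This is the thick flow rule of CMS with $\epsilon=1$, updated so that each packet sees all the deposits of its predecessors.

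Column $L$, the *wall*, accepts any grain. Whatever is then left of the packet is removed. The estimates below account for this loss.

We write
$$N=N_1+N_2,\quad \delta=s_{22}-s_{11},\quad \psi=s_{11}-s_{21},\quad M=\delta+\psi+1 .$$
A pile is *at rest* if each column $i<L$ has slope $s_{\beta\beta}+1$, where $\beta$ is its top grain. Pure piles and perfectly segregated piles are examples. Constants in $O(\cdot)$, and the meaning of "large $L$", depend only on the $N_\alpha$ and $s_{\alpha\beta}$.

**Theorem 1 (stratification).** *Let $\delta\ge1$, $s_{12}=s_{11}$ and $N_2\ge\max(N_1,\psi+2)$, and let $L$ be large. Start from any pile with slopes in $[s_{11}+1,s_{22}+1]$, for example any pile at rest. Then the evolution is an infinite sequence of cycles with the following properties.*

*(a) In every cycle, each column with $(\psi+1)N_1<i\le L-N_2$ receives exactly one nonempty layer of small grains, followed by exactly one nonempty layer of large grains.*

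*(b) Let $\lambda_\alpha$ be the number of grains $\alpha$ deposited in a cycle, divided by $L$. Let $\bar s=(h_1-h_L)/(L-1)$ be the mean slope when the cycle starts. Then*
$$\lambda_\alpha=N_\alpha(\bar s-s_{21})+O(L^{-1}\ln L),\tag{1}$$
*and $s_{11}+1-O(1/L)\le\bar s\le s_{22}+1$.*

*(c) The mean slope falls by at most $O(1/L)$ per cycle. In particular, starting from a pile of large grains at rest, the $k$th cycle has wavelength*
$$\lambda_1+\lambda_2=N(s_{22}-s_{21}+1)+O\big((k+\ln L)/L\big).\tag{2}$$

**Theorem 2 (segregation).** *Let $\delta\le-1$, with any $s_{12}\ge s_{11}$ and any $N_1,N_2$, and let $L$ be large. Start from any pile at rest. After a finite time, small grains land only at $i\le N_1L/N+O(1)$, and large grains only at $i\ge N_1L/N-O(1)$.*

The choice $s_{12}=s_{11}$ in Theorem 1 is the lattice form of the percolation equations of CMS, in which rolling small grains always have repose angle $\theta_{11}$. Their lattice simulations used $s_{12}>s_{22}$, a case we return to in Sec. V.

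As is usual for one-dimensional sandpiles, we treat units of slope as particles. Column $i<L$ holds
$$n_i=s_{22}+1-(h_i-h_{i+1})$$
*holes*. A column *fires* when it receives a grain, and this moves one hole to its left neighbor. The wall emits holes, and a hole *exits* when column 1 fires.

A large-topped column always has $n\ge0$. Under the hypotheses of either theorem, the rules therefore become:

- A column accepts a small grain if and only if $n\ge\delta+1$. We call such a column *active*.
- A column accepts a large grain if and only if $n\ge M$, or it is large-topped and $n\ge1$.

The number $n_i$ rises only if column $i$ refuses a grain and column $i+1$ fires. Hence $n_i\le M$ at all times. For the same reason, a large-topped column that no small grain reaches obeys
$$n_i(t+1)\le\max\{n_i(t),1\}.\tag{3}$$
We denote by $J$ the column that receives the $N_1$th small grain of a step.

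### B. Kink mechanism

Assume the hypotheses of Theorem 1, and put $i_*=(\psi+1)N_1$. Call a configuration *cleared* if

- $0\le n_i\le\delta+1$ for all $i<L$, and
- at most $N_1-1$ of these columns are active, all with $i\le i_*$.

The initial pile is cleared. We show that a cleared configuration gives birth to a kink, that the kink climbs to the top, and that it leaves a cleared configuration behind. This sequence is one cycle.

#### 1. Structure of the kink

A *kink* is a configuration with a column $B<L$, the *buffer*, such that the following hold.

- **(K1)** Columns $i<B$ have $n_i\le\delta+1$. At most $N_1$ of them are active; we call these *carriers*. If there is a carrier, all columns after the first carrier, up to $B$, are small-topped with $n\ge\delta$.
- **(K2)** The buffer is small-topped, and $\delta\le n_B<M$.
- **(K3)** The next $b\ge0$ columns, the *core*, have $n=M$. All later columns $i<L$ are large-topped. The first of them, the *tail*, has $n<M$, and the others have $n\le\delta$.
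- **(K4)** $n_i\le\delta$ for $B+N_2<i<L$. In particular, $b\le N_2$.
- **(K5)** Any column $i<L$ with $n_i\ge\delta+2$ has at least $N_1-1$ active columns to its left.

We call a move $B\to B-1$ an *advance*, and a move $B\to B+1$ a *retreat*.

**Lemma 1.** *Suppose (K1)–(K5) hold, with $n_B=\delta$. Then they continue to hold, and $J\le B+1$, until a small grain reaches the wall.*

*Proof.* If $b\ge1$, (K5) gives $J\le B+1$. If $b=0$, there is no active column between $B+1$ and the wall, which gives the same bound. All carriers fire, and by (K1) and (K2) no large grain lands at $i\le B$.

*Case $J\le B$.* The whole core receives large grains. If the column after the core fires, the core is unchanged. Otherwise its last column becomes the tail, with $M-1$ holes. The old tail was then empty or beyond $B+N_2$, so it now has $n\le\delta$. Together with (3), this preserves (K3).

If $n_B$ reaches $M$, the buffer was active but did not fire, so there were $N_1$ carriers. Column $B-1$ is then left small-topped with $n=\delta$. It becomes the buffer, and the old buffer joins the core. This is an advance.

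*Case $J=B+1$.* By (K5), $n_B\le\delta+1$, so the step ends with $n_B=\delta+1$. If column $B+1$ ends with $M$ holes, the core evolves as in the first case. Otherwise either $b=0$, or $b=1$ and the tail was empty. Column $B+1$ is now small-topped with $\delta\le n<M$, and it becomes the buffer. This is a retreat, and it leaves $n\le\delta$ on all later columns $i<L$.

In both cases, each carrier after the step is the left neighbor of a column that received a small grain. This preserves (K1). Conversely, all these left neighbors are active, except possibly the first. Thus at least $N_1-1$ active columns lie left of $J$. No column left of $J$ has $n\ge\delta+2$, so (K5) holds.

It remains to check (K4). It can fail only at an advance from $B$, and only at the column $e=B+N_2<L$. Suppose that $n_e>\delta$ after that advance.

Call the period during which $B$ was the buffer a *stage*. By (3), $n_e>\delta$ throughout the stage. So the stage did not begin with a retreat, and it began with $n_B=\delta$. Also, columns $B+1,\dots,e-1$ belonged to the core throughout. Column $e$ therefore never gained a hole, and it lost one in every step with $J\le B$.

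There are at least $\psi+1$ such steps. The $\psi$ steps that raise $n_B$ from $\delta+1$ to $M$ have $J<B$. The step just before the first of them leaves $N_1$ carriers, so it has $J\le B$. Hence $n_e\le M-\psi-1=\delta$, a contradiction. ∎

A firing of the buffer *releases* a hole. The hole moves left by one column per step. It stops at the first column $y$ with $n_y<\delta$, or it exits, in which case we put $y=0$. The columns it crosses keep $n\ge\delta$.

As long as there is no retreat, holes therefore stop in their order of release, at nonincreasing positions. Each column stops at most $\delta$ of them. If hole $k$ leaves $B_k$ in step $\tau_k$ and ends at $y_k$, then
$$\tau_{k+N_1}\ge\tau_k+B_k-y_k ,\tag{4}$$
since otherwise $N_1$ carriers would take all the small grains in step $\tau_{k+N_1}$.

#### 2. Birth at the wall

Start the clock at a cleared configuration, and put $B=L-1$. The *old* carriers move left in every step until they stop or exit. They cannot use up the small grains, so the wall fires until $n_{L-1}=\delta+1$. In the next step, both $L-1$ and the wall fire.

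From then on (K2) holds, and the core fills all columns between $B$ and $L$. Also (K1) holds, if "first carrier" is read as "first new carrier". These properties persist while $L-B\le N_2$, because all columns beyond $B$, including the wall, then fire in every step. An advance needs $N_1$ carriers. At least one of them is new, so the advance proceeds as in Lemma 1.

Let $t_b$ be the time of the $N_2$th advance. We first show that $t_b=O(1)$. The buffer receives a hole in every step, so at most $MN_2$ steps before $t_b$ have no release. The $k$th released hole either exits or satisfies $\delta(L-y_k)\ge k$. For $k>\delta N$ it thus travels more than $N_1$ columns. By (4), from then on no $N_1+1$ consecutive steps are all releases. This gives the bound.

Next, the old carriers are gone by time $t_b-1$. Suppose that $\kappa\ge1$ of the $N_1$ carriers present then are old, so that $N_1\ge2$. There have been at least $N_1-\kappa$ releases, and each advance takes at least $\psi+1$ other steps. Hence
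$$t_b-1\ge(\psi+1)N_2-1+N_1-\kappa .$$
The rightmost old carrier is at a position at least $\kappa$ and at most $i_*-(t_b-1)$. It follows that $N_1-1+(\psi+1)(N_2-N_1)\le0$, which is false.

At time $t_b$ we therefore have a kink with $n_B=\delta$ and $b=N_2$.

#### 3. The climb

The core loses holes to the buffer, and we must show that it does not run out. Let
$$Q=Mb+n_{\rm tail},$$
with $n_{\rm tail}=0$ if there is no tail. If $Q>M$, both $B+1$ and $B+2$ fire, so there is no retreat. The proof of Lemma 1 then gives
$$Q(t+1)\ge\min\{Q(t),MN_2\}-1+M\,\mathbf 1[\text{advance}].\tag{5}$$
Indeed, if the column after the core fires, at most one hole is lost. If it does not, $Mb-1$ holes remain, and either $Q=Mb$ or $b=N_2$.

Let $t_c$ be the first time at which $B<i_*$. We show in Sec. II C that it is finite.

**Lemma 2.** *For $t_b\le t<t_c$ we have $Q(t)>M$. Moreover, if $t_0\in[t_b,t]$ is the time of an advance, and $a$ further advances occur up to time $t$, then*
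$$t-t_0-Ma\le\psi(N_1+\delta).\tag{6}$$

*Proof.* We use induction on $t$, so we may assume $Q>M$ on $[t_b,t)$.

Number the releases after $t_0$ by $k=1,\dots,r$. Let $a_k$ be the number of advances between $t_0$ and release $k$. Thus $B_k=B_0-a_k$, where $B_0=B(t_0)$. The buffer receives one hole per step, so
$$t-t_0=r+(\psi+1)a+(n_B-\delta).\tag{7}$$
Since $n_B-\delta\le\psi$, Eq. (6) will follow from
$$D_k\equiv k-\delta a_k\le\psi(N_1-1+\delta).\tag{8}$$

Suppose that $k$ is the first index violating (8). Then $k>N_1$. Put $j=k-N_1$ and $d=a_k-a_j$. Because $D_k>D_j$,
$$\delta d\le N_1-1 .$$
At a release, $1\le n_B-\delta\le\psi$. So (7) gives $\tau_k-\tau_j\le N_1+(\psi+1)d+\psi-1$. Combining this with (4), we find
$$B_k-y_j\le N_1+\psi d+\psi-1.\tag{9}$$

If hole $j$ exited, (9) gives $B_k\le i_*-1$, contrary to $t<t_c$. So $y_j\ge1$.

Just before $t_0$ there were $N_1$ carriers in columns $i\le B_0$. Their holes, and the holes $1,\dots,j$, all stopped in the interval $[y_j,B_0-N_1]$. That is $k$ holes, so $k\le\delta(B_0-N_1-y_j+1)$. With (9),
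$$D_k\le\delta(B_k-y_j-N_1+1)\le\delta\psi(d+1)\le\psi(N_1-1+\delta).$$
This contradiction proves (6).

Now take $t_0$ to be the last advance up to time $t$ that left $Q\ge MN_2$. The advance at $t_b$ is one such. We claim that $Q\ge MN_2-(t-t_0-Ma)$ from $t_0$ on, with the bracket nonnegative. Both statements follow step by step from (5). The bracket can decrease only at a later advance, and there $Q<MN_2$ forces it to be positive.

Using (6) and $N_1\le N_2$, we obtain
$$Q(t)-M\ge M(N_2-1)-\psi(N_2+\delta)=(\delta+1)(N_2-1-\psi)>0 .\qquad∎$$

#### 4. End of the cycle

From $t_c$ until a small grain reaches the wall, small grains land only at $i\le i_*$. Before the first retreat, this follows from $J\le B+1$. After it, all columns $i_*<i<L$ have $n\le\delta$, and by (3) they keep this property.

This period is short. In $T'$ such steps, some column $i\le i_*$ gains at least $g=T'/(\psi+1)$ grains. Since $0\le n\le M$, the gains of neighboring columns differ by at most $M$. For large $L$, the total deposit is then at least $g^2/2M$. It is also at most $NT'$, so $T'\le2MN(\psi+1)^2$.

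The cycle ends just before the first step after $t_c$ in which a small grain reaches the wall. At that time at most $N_1-1$ columns $i<L$ are active. By (K5), none has $n\ge\delta+2$. The core is thus empty, and the active columns lie at $i\le i_*$. The configuration is cleared.

Now consider a column with $i_*<i\le L-N_2$.

- While $i\le B$, it receives only small grains. It receives at least $N_1$ of them, because the $N_1$ carriers present when it joins the core have all crossed it.
- While $i=B+1$, it receives a large grain exactly when $J\le B$, which happens at least once. After such a step, the buffer is active and at least $N_1-1$ carriers remain. So $J\le B$ for the rest of that stage.
- After that stage, no small grain reaches it during the cycle.

This proves Theorem 1(a).

### C. Wavelength of the layers

Let $E$ be the number of exits in a cycle. Cover the positions $B\ge i_*$ by the ranges $x\le B<2x$, with $x=2^pi_*\ge2N_1$ and $p=0,1,\dots$. Suppose that before $t_c$ the buffer spends $T_x$ steps in one range, during which $E_x$ holes exit.

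One hole enters the buffer per step, and each column accounts for at most $M$ of those that do not exit. Hence $T_x\le2Mx+E_x$.

Holes that exit within $x$ consecutive steps all fire in the first of those steps, so there are at most $N_1$ of them. Hence $E_x\le N_1(T_x/x+1)$.

These two inequalities give $T_x\le(4M+1)x$ and $E_x\le(4M+2)N_1$. So $t_c$ is finite, and
$$E=O(\ln L).\tag{10}$$

Let $H=\sum_{i<L}n_i=(L-1)(s_{22}+1-\bar s)$. Up to $t_c$, the number of holes in the columns $i\le B$ rises by one per step. It falls by $M$ per advance and by one per exit. It starts at $H(0)$ and ends at $O(1)$. The duration of the cycle is therefore
$$T=ML-H(0)+E+O(1)=L(\bar s-s_{21})+O(\ln L).\tag{11}$$

Next, $H$ rises only when the wall fires. The birth and the end of the cycle last $O(1)$ steps. When the wall fires during the climb, at most $N_2$ columns between $B$ and $L$ are nonempty. By (6), the columns $i\le B$ then hold at most $O(1)$ more holes than they did at $t_b$. Hence
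$$H(T)\le H(0)+O(1).\tag{12}$$

The wall fires $E+H(T)-H(0)=O(\ln L)$ times, so only $O(\ln L)$ grains are removed. Thus $L\lambda_\alpha=N_\alpha T-O(\ln L)$, and (11) gives (1). The bounds on $\bar s$ hold in every cleared configuration. Part (c) follows from (12). This completes the proof of Theorem 1. ∎

Heights never differ by more than $O(L)$. The long-run average of $\lambda_1+\lambda_2$ is therefore also the mean wavelength in each individual layered column.

### D. Segregation

We now prove Theorem 2, so $\delta\le-1$. Here $\delta\le n_i\le M$. The slopes are bounded and every step deposits a grain, so every column fires infinitely often.

Call a column *open* if it is large-topped, has $n=M$, or is the wall. Otherwise call it *closed*. Open columns are active, and closed columns refuse large grains. Let $F$ be the first open column.

*A single interface.* After the first step, either $F=L$ or at least $N_1-1$ active columns lie left of $F$. In particular, no small grain lands beyond $F$.

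To prove this by induction, note that every column $i<L$ passed by a small grain ends the step closed. In the first step this holds because all $n_i\le0$. In later steps it holds because these columns lie left of $F$. If all $N_1$ small grains land, the left neighbors of their columns end the step active, and at least $N_1-1$ of these neighbors exist. If fewer land, then $F=L$.

Open columns beyond $F$ stay open. Left of $F$, only $F-1$ can open, and only when $F$ receives a large grain. So no new closed column appears beyond $F$. A closed column cannot fire while it is beyond $F$. After a finite time, the open columns are therefore exactly $F,\dots,L$, and $F$ changes by at most one per step.

*Bounded excess.* Put $e_i=n_i-\delta$ for $i<F$ and $e_i=n_i$ for $F\le i<L$. Then $0\le e_i\le\psi$. We claim that
$$Z\equiv\sum_{i<L} e_i=H+|\delta|(F-1)$$
is eventually at most a constant $Z_*=O(1)$.

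The sum over $i<F-1$ can rise only in a step in which a small grain reaches $F-1$. At the start of such a step it has at most $N_1-1$ nonzero terms. Such steps occur infinitely often, unless $F$ eventually stays at 1. Otherwise $F$ would become constant and $F-1$ would never fire. So the sum over $i<F$ is eventually $O(1)$.

When the wall fires, at most $N_2$ open columns $i<L$ are nonempty, so $Z=O(1)$ just afterwards. Let $F_0$ be the interface at that time. Until the wall next fires, holes only move left. If $F\le F_0$, then $Z$ has not increased. If $F>F_0$, the number of holes at $i\ge F$ is at most the earlier number at $i\ge F_0$. This proves the claim.

*Position of the interface.* For $p<L\le q$, put $h_i=h_L$ for $i>L$, and define
$$I=\frac1p\sum_{i\le p}h_i-\frac1{q-p}\sum_{p<i\le q}h_i .$$
Summation by parts, with weights $\omega_i=\min\{i/p,(q-i)/(q-p)\}\in[0,1]$, gives
$$I=\text{const}+|\delta|\sum_{i<F}\omega_i-\sum_{i<L}\omega_ie_i .\tag{13}$$

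First take $q=L$, and let $p$ be the largest integer below $N_1L/N$. While $F\le p$, all small grains land at $i\le p$. Each step then raises $I$ by at least $N_1/p-N_2/(L-p)>0$. Since $I$ is bounded, $F$ eventually exceeds $p$.

Any later excursion into $F\le p$ starts at $F=p$. During it, (13) gives
$$Z_*\ge|\delta|\sum_{F\le i<p}\omega_i\ge|\delta|(p-F)/2 .$$

Next take $q=L+N-1$, and let $p$ be the smallest integer above $N_1q/N$. While $F>p$, the first sum in $I$ gains at most $N_1$ per step. The second gains at least $N_2$, because grains are removed only if the wall fires, and the wall is counted $N$ times. So $I$ falls by at least a fixed amount per step. The same argument now gives $|\delta|(F-p-1)/2\le Z_*$ at all late times.

Thus $F=N_1L/N+O(1)$. Small grains land at $i\le F$ and large grains at $i\ge F$, which proves Theorem 2. ∎

## III. CONTINUUM MODEL FOR THICK FLOWS

We take the percolation equations of CMS with the cutoff $\epsilon$ set to zero. A rolling layer of thickness $R^0$ enters at $x=0$, and a part $R_2^0=cR^0$ of it consists of large grains, with $0<c<1$. Large grains are deposited only after the small ones are exhausted. The total rolling thickness $R$ and the height $h$ then obey
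$$\partial_tR+v\,\partial_xR=-\partial_th,\qquad \partial_th=\gamma R\,(\theta_r+\partial_xh).\tag{14}$$
Here $v$ is the drift speed and $\gamma$ is the capture rate. The repose angle $\theta_r$ equals $\theta_{11}$ for $R>R_2^0$ and $\theta_{22}$ for $R<R_2^0$. From now on $\delta=\theta_{22}-\theta_{11}$.

In the silo, $R(0)=R^0$ and $R(L)=0$. Both fields are continuous at the interface $X$, where $R=R_2^0$.

Put $\ell=v/\gamma$ and $G(R)=R+\ell\ln R$, and use the time variable $\tau=t-x/v$. Equations (14) become
$$\partial_\tau h=-v\,\partial_xR,\qquad \partial_x[h+G(R)]=-\theta_r .$$
For a single species, a conservation law of this kind was used in [12]. Here it integrates to
$$h+G(R)=C(\tau)-\theta_{11}x-\delta\max(x-X,0).$$
Differentiating in $\tau$ leaves a single equation,
$$G'(R)\,\partial_\tau R-v\,\partial_xR=\dot C+\delta\dot X\,\mathbf 1[x>X].\tag{15}$$

## IV. ANALYTICAL RESULTS

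### A. Stability of the steady state

The segregated state has $R=r\equiv R^0(1-x/L)$ and $\dot C=V\equiv vR^0/L$. Define
$$g(r)=\frac1{G'(r)}=\frac r{r+\ell},\qquad g_0=g(R^0),\qquad g_2=g(R_2^0),$$
and
$$\delta_+=\frac{R^0}{L}\,\frac{g_0}{g_2(g_0+g_2)}.\tag{16}$$

**Theorem 3.** *For $\delta\le0$, every normal mode decays, apart from a uniform shift of $h$. For $\delta>\delta_+$, there is a growing mode. In the limit $R^0\ll\ell$, where $G=\ell\ln R$, the threshold is exactly*
$$\delta_+=\frac{v}{c(1+c)\gamma L}.\tag{17}$$

*Proof.* Perturb $R$ by $\rho(r)e^{zV\tau}$ and $X$ by $\xi e^{zV\tau}$, with ${\rm Re}\,z\ge0$. The interface condition gives $\rho(R_2^0)=\xi R^0/L$. With $\mu=\delta L/R^0$, Eq. (15) linearizes to
$$\rho'+zG'\rho=k+\mu z\,\rho(R_2^0)\,\mathbf 1[r<R_2^0],\qquad\rho(0)=\rho(R^0)=0,\tag{18}$$
where the constant $k$ comes from the perturbation of $\dot C$. For $z=0$ this forces $\rho=0$, so we take $z\ne0$.

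The homogeneous solution $e^{-zG}$ does not vanish at $r=0$. Hence
$$\rho(r)=\int_0^re^{z[G(s)-G(r)]}\Big(k+\mu z\rho(R_2^0)\,\mathbf 1[s<R_2^0]\Big)ds,\tag{19}$$
and $\rho=O(r)$ near the wall.

Multiply (18) by $\overline{\rho'}/z$, integrate, and take real parts. This gives
$${\rm Re}\frac1z\int_0^{R^0}|\rho'|^2dr+\frac\ell2\int_0^{R^0}\frac{|\rho|^2}{r^2}dr=\mu\,|\rho(R_2^0)|^2 .$$
For $\mu\le0$ it follows that $\rho=0$, which is the first claim.

Now define
$$A(r,z)=z\int_0^re^{z[G(s)-G(r)]}ds,$$
and write $A_0=A(R^0,z)$, $A_2=A(R_2^0,z)$ and $\Delta=G(R^0)-G(R_2^0)$. Evaluating (19) at $R_2^0$ and at $R^0$ gives two linear equations for $k$ and $\rho(R_2^0)$. They have a nonzero solution exactly when
$$A_0\,(1-\mu A_2)\,e^{z\Delta}+\mu A_2^2=0.\tag{20}$$
This is the dispersion relation.

Two integrations by parts give $A=g-gg'/z+o(1/z)$ as $|z|\to\infty$ with ${\rm Re}\,z\ge0$. There are three cases.

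1. If $0<\mu<1/g_2$, Eq. (20) tends at high frequency to
$$e^{z\Delta}=-\frac{\mu g_2^2}{g_0(1-\mu g_2)}.$$
Its roots have ${\rm Re}\,z>0$ exactly when $\delta>\delta_+$. By Rouché's theorem, (20) has roots near those of large modulus.
2. If $\mu=1/g_2$, the limiting equation is $e^{z\Delta}=-Kz$ with $K>0$. Its large roots have ${\rm Re}\,z\sim\Delta^{-1}\ln|z|$, and the same argument applies.
3. If $\mu>1/g_2$, the left side of (20) is positive for small real $z>0$ and negative for large real $z$. So it has a positive root.

Finally, let $G=\ell\ln R$. Then $g=r/\ell$ and $1/A=(1+1/z\ell)/g$. Equation (20) becomes
$$(g_0/g_2)\,e^{z\Delta}\,(1/A_2-\mu)=-\mu .$$
For $0<\delta<\delta_+$, the modulus of the left side is at least $(g_0/g_2)(1/g_2-\mu)$, which exceeds $\mu$. So there is no root with ${\rm Re}\,z\ge0$. In this limit (16) reduces to (17). ∎

Any $\delta>0$ is thus unstable in a sufficiently long silo. In the limit (17), a sufficiently short silo is stable. This is consistent with the segregated stage seen before the first layers appear in a growing pile [1,3].

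### B. Speed and shape of the kink

Following CMS, we seek a traveling wave $h=-\theta_0x+f(u)$, with $u=x+v_\uparrow t$ and $v_\uparrow>0$. Across the kink, $R$ falls continuously from $R^0$ to 0, and $f'>0$. Ahead of it, the grains roll without being captured, which requires $\theta_0\ge\theta_{11}$. As in [2,3], erosion of the bed ahead is neglected.

The first of Eqs. (14) gives $R=R^0-wf$, with $w=v_\uparrow/(v+v_\uparrow)$. The second gives
$$(v_\uparrow-\gamma R)\,f'=\gamma R\,(\theta_r-\theta_0).\tag{21}$$

For $R_2^0<R<R^0$ the right side is not positive. Hence $v_\uparrow\le\gamma R_2^0$, and consequently $\theta_0>\theta_{11}$.

For $R<R_2^0$ the right side has a fixed sign, and the left side is positive at small $R$. Hence $\theta_0<\theta_{22}$ and $v_\uparrow\ge\gamma R_2^0$.

We recover the condition $\theta_{11}<\theta_0<\theta_{22}$ of [2,7]. In addition, the two bounds fix the speed:
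$$v_\uparrow=\gamma R_2^0 .\tag{22}$$
The kink moves at the speed of small uphill waves at the junction of its two layers. This is the same kind of critical-flow condition that Dressler used for roll waves [13].

Conversely, for every $\theta_0\in(\theta_{11},\theta_{22})$, Eq. (21) integrates to the complete profile
$$u=\frac{R-R_2^0-R_2^0\ln(R/R_2^0)}{w\,(\theta_r-\theta_0)},\qquad0<R\le R^0 .\tag{23}$$
The profile is continuous, with a vertical tangent at the junction $u=0$. A kink therefore exists if and only if $\delta>0$. The pair of layers that it deposits has thickness
$$\lambda=\frac{R^0}{w}=R^0+\frac{v}{c\gamma},\tag{24}$$
whatever the value of $\theta_0$.

The constant $C_\uparrow$ in the relation $v_\uparrow=C_\uparrow\gamma R^0$ of CMS is thus the fraction $c$ of large grains in the feed. It does not depend on the angles of repose.

## V. DISCUSSION

For the automaton, stratification is sustained because a kink cannot starve. If it released too many holes, they would have to travel farther before stopping. They would then occupy the small grains for longer, and the releases would slow down. Lemma 2 shows that this feedback can fail only near the inlet, where the holes leave the pile.

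In the continuum model, Eqs. (22) and (24) predict a dependence on the feed composition that could be tested experimentally.

Some restriction on the initial pile in Theorem 1 is necessary. Let $L=Np$ with $p\ge2$. Take the pile at rest that is small-topped up to column $N_1p$ and large-topped beyond it, and add one hole to every $p$th column. All the added holes move in step, and the surface repeats after $p$ steps. This pile stays segregated even for $\delta\ge1$.

We have not proved perpetual stratification for $s_{12}>s_{22}$. If the initial surface is small-topped, the first birth and climb are the same for every $s_{12}\ge s_{11}$, so the first kink still crosses the silo. The missing part is the return of the small grains to the wall, when they coat the large grains with a film one cell thick. We have also not treated the automaton at $\delta=0$, stratification with $N_2<\max(N_1,\psi+2)$, or the thin flow regime with cross-amplification.
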